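\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A Concentration Inequality for Crossovers in the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the concentration inequality conjectured by Neeranartvong,
Novak and Sothanaphan: if two permutations are at transposition
distance $N$, a set of their midpoints lying at distance $r$ from its
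Kreweras complement contains a fraction at most
$e^{-\varepsilon r^2/N}$ of all the midpoints. We obtain it in a
stronger transport-entropy form. Its prototype on the hypercube follows
from Gaussian concentration of Lipschitz functions, but we show that in
the symmetric group such concentration fails at the required scale. The
proof rests instead on an inequality for measure-preserving maps of
product spaces, applied at every scale of a noncrossing matching. As a
consequence, both Brunn-Minkowski theorems of Ollivier and Villani
extend from the hypercube to the symmetric group, with curvature of the
optimal order $1/n$.
\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold with Ricci curvature at least $K>0$,
the set $M$ of midpoints of two nonempty compact sets $A,B$ obeys the
curved Brunn-Minkowski inequality
\begin{equation}
\label{eqn:BM}
\log |M| \geq \frac12 \log|A| + \frac12 \log|B| + \frac{K}{8}\dd(A,B)^2,
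\end{equation}
where $|\cdot|$ is volume and $\dd(A,B)$ is the least distance from a
point of $A$ to a point of $B$; see \cite{OV} for references. Only
distance and volume enter this statement, so it can be used to measure
the curvature of a graph. There $|\cdot|$ is cardinality, and the
midpoint set $M(a,b)$ of two vertices consists of those $x$ on a
geodesic from $a$ to $b$ for which $|\dd(a,x)-\dd(x,b)|\leq 1$.

The inequality also has a version for probability measures
$\nu_0,\nu_1$. Let $\nu_{1/2}$ be the law of a uniformly random element
of $M(a,b)$, where $a\sim\nu_0$ and $b\sim\nu_1$ are independent.
Writing $\Ent$ for Shannon entropy and $W_1$ for the $L^1$
transportation distance, it reads
\begin{equation}
\label{eqn:EntropicBM}
\Ent(\nu_{1/2}) \geq \frac12 \Ent(\nu_0) + \frac12 \Ent(\nu_1)
+ \frac{K}{8} W_1(\nu_0,\nu_1)^2 .
\end{equation}
Taking $\nu_0,\nu_1$ uniform on $A,B$ recovers \eqref{eqn:BM}.
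Y. Ollivier and C. Villani established both inequalities for the
hypercube \cite[Theorems 1 and 2]{OV}.

\begin{thm}
\label{thm:OV}
The hypercube $\mathbb{Z}_2^N$ satisfies \eqref{eqn:BM} and
\eqref{eqn:EntropicBM} with $K=\frac{1}{2N}$.
\end{thm}

Their proof labels the midpoints of a pair of vertices by
\emph{crossovers}. The curvature term comes from the fact that a set of
crossovers which is far from the set of its complements must be small
\cite[Corollaries 6 and 7]{OV}.

W. Neeranartvong, J. Novak and N. Sothanaphan \cite{NNS} carried this
formalism over to the symmetric group $S(n)$, with the word metric $\dd$
defined by all transpositions. Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a
composition of $n$, and let $p_\mu$ be the product of the increasing
cycles on consecutive intervals of lengths $\mu_1,\dots,\mu_\ell$. Put
\begin{equation*}
N=\dd(e,p_\mu)=n-\ell,\qquad \Cr(\mu)=M(e,p_\mu),\qquad
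c^\vee=c^{-1}p_\mu .
\end{equation*}
The elements of $\Cr(\mu)$ are the crossovers of type $\mu$. They form
the middle of a product of noncrossing partition lattices, and the
\emph{dual} $c^\vee$ is the Kreweras complement \cite{Kreweras} of $c$.
In \cite{NNS}, inequality \eqref{eqn:BM} is proved for $S(n)$ with $K$
of order $n^{-2}$. The order $n^{-1}$ is conjectured there, and is
reduced to a conjectural concentration inequality for crossovers
\cite[Conjectures 4.3 and 4.4]{NNS}, which was known when all
$\mu_i\leq2$. Our main result is this concentration inequality, in a
stronger form. Let $\PP$ be the uniform measure on $\Cr(\mu)$, let $H$
denote relative entropy, and let $\xi^\vee$ be the image of a measure
$\xi$ under duality.

\begin{thm}
\label{thm:Main}
There is an absolute constant $\varepsilon>0$ such that, for every
composition $\mu$ with $N\geq1$ and every probability measure $\xi$ on
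$\Cr(\mu)$,
\begin{equation*}
H(\xi|\PP)\geq \frac{\varepsilon}{N}\,W_1(\xi,\xi^\vee)^2 .
\end{equation*}
In particular, for $C\subseteq\Cr(\mu)$ and $r\geq0$,
\begin{equation*}
\dd(C,C^\vee)\geq r\implies \PP(C)\leq e^{-\varepsilon r^2/N}.
\end{equation*}
\end{thm}

The order $1/N$ is optimal for every $\mu$. We do not compute
$\varepsilon$.

On the hypercube, this statement is deduced from the Gaussian
concentration of all Lipschitz functions of a crossover at scale
$\sqrt N$ \cite[Proposition 5]{OV}. No such proof is possible in the
symmetric group, as we deduce from a limit theorem of Fill, Janson and
Wagner \cite{FJW}.

\begin{prop}
\label{prop:Failure}
For $\mu=(n)$ and all large $n$, there is a $1$-Lipschitz function $f$
on $\Cr(\mu)$ whose variance is at least a positive absolute constant
times $n\log n$.
\end{prop}

Thus $f(c)$ may fluctuate on the scale $\sqrt{n\log n}$, and yet by
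Theorem \ref{thm:Main} the difference $f(c^\vee)-f(c)$ fluctuates only
on the scale $\sqrt n$. This cancellation occurs even though $c$ and
$c^\vee$ are always at the maximal distance $n-1$.

The proof exhibits the cancellation one scale at a time. Duality is a
rotation of a noncrossing matching by one step. We factor this rotation
into maps indexed by dyadic scales, each of which changes boundedly many
arcs in each of a family of conditionally independent regions. Theorem
\ref{thm:Product} below shows that such a map costs, per region, the
\emph{geometric mean} of its displacement and of the concentration
radius of the region. A crude bound on that radius then makes the costs
of the successive scales decay geometrically.

Theorem \ref{thm:Main} completes the extension of Theorem \ref{thm:OV}
proposed in \cite{NNS}.

\begin{thm}
\label{thm:BM}
For $n\geq2$, the symmetric group $S(n)$ satisfies \eqref{eqn:BM} and
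\eqref{eqn:EntropicBM} with $K=\frac{4\varepsilon}{n-1}$.
\end{thm}

The passage from Theorem \ref{thm:Main} to \eqref{eqn:BM} is
\cite[Theorem 4.5]{NNS}, and our passage to \eqref{eqn:EntropicBM}
follows \cite{OV}. Other notions of discrete curvature ask for convexity
of entropy along interpolations which are not supported on midpoints
\cite{GRST,Samson,RS}. For one of these, the entropic Ricci curvature of
the random transposition walk, a lower bound was found in \cite{EMT} and
the exact order is the subject of the recent preprint \cite{ERC}. We
make no use of these results.

\section{Crossover Basics}

This section fixes notation and collects the known facts we need. We
write $s\lesssim t$ if $s$ is at most an absolute constant times $t$, and
$\Cat_m$ for the $m$th Catalan number.

Permutations are composed from right to left. The metric $\dd$ is
invariant under inversion and under left and right translation. Fix
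$\mu$ with $N\geq1$, and put
\begin{equation*}
\NC(\mu)=\{c\in S(n):\dd(e,c)+\dd(c,p_\mu)=N\}.
\end{equation*}
Then $\Cr(\mu)$ consists of those $c\in\NC(\mu)$ with
$|\dd(e,c)-N/2|\leq 1/2$. Duality is an isometry satisfying
$\dd(e,c^\vee)=\dd(c,p_\mu)$ and $\dd(c^\vee,p_\mu)=\dd(e,c)$, so it
permutes both $\NC(\mu)$ and $\Cr(\mu)$. We will also use the following
part of \cite[Lemma 3.2]{NNS}.

\begin{lem}
\label{lem:Conjugate}
If $c\in\Cr(\mu)$, then $c^{-1}c^\vee$ is conjugate to $p_\mu$.
\end{lem}

Let $P$ be a linearly ordered set of $2m$ points. We denote by $\X(P)$
the set of noncrossing perfect matchings of $P$, regarded as sets of
\emph{arcs}. It carries the uniform measure and the metric
\begin{equation*}
\dd_H(x,y)=|x\setminus y|=\tfrac12|x\,\triangle\, y|.
\end{equation*}
Writing an opening parenthesis at the left end of each arc and a closing
one at the right end identifies $\X(P)$ with the $\Cat_m$ Dyck words of
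length $2m$. The \emph{rotation} $R_P:\X(P)\to\X(P)$ is the bijection
obtained by sending each point of $P$ to the next, and the last point to
the first.

Replace each $k\in\{1,\dots,n\}$ by two points, in the order
$1^-<1^+<2^-<2^+<\cdots$. Let $P_i$ consist of the $2\mu_i$ points coming
from the $i$th cycle of $p_\mu$, and set
\begin{equation*}
\X(\mu)=\X(P_1)\times\dots\times\X(P_\ell),\qquad
R=R_{P_1}\times\dots\times R_{P_\ell}.
\end{equation*}
Products always carry the sum of the metrics of their factors. A
permutation lies in $\NC(\mu)$ exactly when its cycles are increasing
and form a noncrossing partition refining the cycles of $p_\mu$
\cite{Biane}, \cite[Lecture 23]{NS}. By the usual correspondence between
noncrossing partitions and noncrossing matchings \cite[Lecture 9]{NS},
\begin{equation*}
c\mapsto x(c)=\big\{\{k^+,c(k)^-\}:1\leq k\leq n\big\}
\end{equation*}
is a bijection $\NC(\mu)\to\X(\mu)$. The distance
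$\dd_H(x(c),x(c'))$ is the number of $k$ with $c(k)\neq c'(k)$, so
\begin{equation}
\label{eqn:Metrics}
\dd(c,c')\leq \dd_H(x(c),x(c'))\leq 2\,\dd(c,c').
\end{equation}
Rotation sends $k^-$ to $k^+$ and $k^+$ to $p_\mu(k)^-$. Since
$c(c^\vee(k))=p_\mu(k)$, this gives the well-known identity
\begin{equation}
\label{eqn:Rotation}
R\,x(c^\vee)=x(c).
\end{equation}

Now let $(X,\dd,\pi)$ be any finite metric space with a probability
measure of full support. The distance $W_1(\nu,\nu')$ is the minimum of
$\E\,\dd(x,x')$ over couplings of $\nu$ and $\nu'$. It is jointly convex,
and it equals the maximum of $\int f\,d\nu-\int f\,d\nu'$ over
$1$-Lipschitz $f$. For $H(\nu|\pi)=\int\log(d\nu/d\pi)\,d\nu$ we use
convexity, the chain rule, the data processing inequality, Pinsker's
inequality $\|\nu-\pi\|_1^2\leq 2H(\nu|\pi)$, and the variational bound
\begin{equation}
\label{eqn:Variational}
\int g\,d\nu\leq H(\nu|\pi)+\log\int e^g\,d\pi .
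\end{equation}
A function $g$ with $\pi$-mean $\bar g$ is \emph{$\sigma$-subgaussian} if
$\int e^{\lambda(g-\bar g)}d\pi\leq e^{\lambda^2\sigma^2/2}$ for all real
$\lambda$. We call $X$ \emph{$\sigma$-concentrated} if all its
$1$-Lipschitz functions are $\sigma$-subgaussian. Three standard facts
will be used.

\begin{enumerate}
\item[(F1)] If $\pi(|g-a|\geq t)\leq 2e^{-t^2/s^2}$ for some $a$ and all
$t>0$, then $g$ is $\sigma$-subgaussian with $\sigma\lesssim s$
\cite[Sections 2.5--2.6]{Vershynin}.

\item[(F2)] If $g$ is $\sigma$-subgaussian, then
$\int g\,d\nu-\bar g\leq\sigma\sqrt{2H(\nu|\pi)}$, by
\eqref{eqn:Variational}. Hence
$W_1(\nu,\pi)\leq\sigma\sqrt{2H(\nu|\pi)}$ on a $\sigma$-concentrated
space \cite{BG}.

\item[(F3)] A product of $\sigma_i$-concentrated spaces is
$(\sum_i\sigma_i^2)^{1/2}$-concentrated. This follows by integrating one
coordinate at a time; the transport form goes back to Marton
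\cite{Marton}.
\end{enumerate}

\section{Displacement Calculus}

In this section we bound the distance through which a measure is moved
by a measure-preserving map, first on a general product space and then
for the rotation of $\X(\mu)$.

\subsection{Products}
Suppose each coordinate of a product space is moved by at most $\delta$.
With $k$ coordinates, the trivial bound on the displacement of a measure
is $k\delta$, and the bound from concentration is of order
$\sigma\sqrt{kH}$. The next result replaces $\sigma$ by
$\sqrt{\delta\sigma}$. Its proof erases a random set of coordinates, and
controls the outcome by an inequality in the style of Han \cite{Han}.

\begin{thm}
\label{thm:Product}
For $1\leq i\leq k$, let $(X_i,\dd_i,\pi_i)$ be $\sigma_i$-concentrated,
with $\sigma_i>0$. Let $U_i$ be a bijection of $X_i$ which preserves
$\pi_i$ and satisfies $\dd_i(x,U_ix)\leq\delta_i$ for all $x$. Put
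$\pi=\pi_1\otimes\dots\otimes\pi_k$ and $U=U_1\times\dots\times U_k$.
Then every probability measure $\nu$ on $X_1\times\dots\times X_k$
satisfies
\begin{equation*}
W_1(\nu,U\nu)\leq 5\Big(H(\nu|\pi)\sum_{i=1}^k\delta_i\sigma_i\Big)^{1/2}.
\end{equation*}
\end{thm}

\begin{proof}
Write $H=H(\nu|\pi)$ and $V=\sum_i\delta_i\sigma_i$. For
$T\subseteq\{1,\dots,k\}$, let $\nu_T$ be the product of the marginal of
$\nu$ on the coordinates in $T$ with the measures $\pi_i$, $i\notin T$.
Put $h(T)=H(\nu_T|\pi)$ and
\begin{equation*}
\Delta_i(T)=h(T\cup\{i\})-h(T\setminus\{i\}).
\end{equation*}
By the chain rule, $\Delta_i(T)$ is the $\nu$-average of
$H(\gamma|\pi_i)$, where $\gamma$ is the conditional law under $\nu$ of
$x_i$ given $(x_j)_{j\in T\setminus\{i\}}$. By convexity, $\Delta_i(T)$
increases with $T$. Adding the missing coordinates to $T$ one by one
therefore gives
\begin{equation*}
\sum_{i\notin T}\Delta_i(T)\leq H-h(T)\leq H .
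\end{equation*}
Choose $T$ at random, omitting each $i$ independently with probability
$\eta_i=\min\{1,\delta_i/\sigma_i\}$. Since $\Delta_i(T)$ is independent
of the event $i\notin T$,
\begin{equation}
\label{eqn:Han}
\sum_{i=1}^k\eta_i\,\E\Delta_i(T)\leq H .
\end{equation}
We will pass from $\nu$ to $U\nu$ by way of $\nu_T$ and $U\nu_T$.

The measures $\nu$ and $\nu_T$ have the same marginal on $T$. Condition
on these coordinates, and apply (F2) and (F3) to the others. With the
chain rule and Jensen's inequality, this gives
$W_1(\nu,\nu_T)^2\leq 2H\sum_{i\notin T}\sigma_i^2$. As
$\eta_i\sigma_i^2\leq\delta_i\sigma_i$, we obtain
\begin{equation}
\label{eqn:Erase}
\E W_1(\nu,\nu_T)\leq\sqrt{2HV}.
\end{equation}
Because $U\nu_T=(U\nu)_T$ and $H(U\nu|\pi)=H$, the same bound holds for
$\E W_1(U\nu,U\nu_T)$.

To move $\nu_T$ to $U\nu_T$, apply $U_1,\dots,U_k$ in turn. If
$i\notin T$, the $i$th step leaves the measure unchanged. If $i\in T$,
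it leaves the joint law of the other coordinates unchanged, and replaces
the conditional law of the $i$th coordinate by its image under $U_i$.
The earlier steps were bijections of individual coordinates, so this
conditional law is the measure $\gamma$ considered above. For a
$1$-Lipschitz function $f$ on $X_i$, the function $f\circ U_i-f$ has
$\pi_i$-mean zero and is bounded in absolute value by $\delta_i$. Hence
\begin{equation*}
W_1(\gamma,U_i\gamma)\leq\delta_i\|\gamma-\pi_i\|_1
\leq\delta_i\sqrt{2H(\gamma|\pi_i)},
\end{equation*}
and the $i$th step costs at most $\delta_i\sqrt{2\Delta_i(T)}$. If
$\eta_i=1$ then $i$ is never in $T$, and otherwise
$\delta_i^2=\delta_i\sigma_i\eta_i$. By Jensen, Cauchy-Schwarz and
\eqref{eqn:Han},
\begin{equation*}
\E W_1(\nu_T,U\nu_T)\leq
\sum_{i=1}^k\sqrt{\delta_i\sigma_i}\,\sqrt{2\eta_i\,\E\Delta_i(T)}
\leq\sqrt{2HV}.
\end{equation*}
Together with \eqref{eqn:Erase} and its counterpart for $U\nu$, this
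gives $W_1(\nu,U\nu)\leq3\sqrt{2HV}$.
\end{proof}

\begin{remark}
The bound is sharp up to the constant. Let $k$ be even, let each $X_i$
be the cycle $\mathbb{Z}/4k\mathbb{Z}$, and let $U_i$ add one, so that we
may take $\delta_i=1$ and $\sigma_i=k$. If $\nu$ is uniform on the points
whose coordinate sum lies in $\{0,\dots,k/2-1\}$, then $H=\log8$ and
$W_1(\nu,U\nu)\geq k/2$.
\end{remark}

\subsection{Blocks}
To apply Theorem \ref{thm:Product} we need some concentration for
matchings. Any fixed power improvement on the diameter would suffice.

\begin{lem}
\label{lem:Weak}
If $|P|=2m$, then $\X(P)$ is $\sigma$-concentrated with
$\sigma\lesssim m^{4/5}$.
\end{lem}

\begin{proof}
Let $f$ be $1$-Lipschitz on $\X(P)$. Extend it to arbitrary sets $z$ of
arcs by
\begin{equation*}
f(z)=\min_{x\in\X(P)}\big(f(x)+\tfrac12|x\,\triangle\, z|\big),
\end{equation*}
which preserves the Lipschitz property. Cut $P$ into at most $3\sqrt m$
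intervals of length at most $k=\lceil\sqrt m\,\rceil\leq2\sqrt m$. Let
$w$ be a uniformly random word of $2m$ parentheses, not necessarily
balanced. Match parentheses by the usual rule separately inside each
interval. Let $z(w)$ be the resulting set of arcs, let $G$ be the number
of unmatched letters, and put $F=f(z(w))$.

If the letters in an interval are read as the steps of a walk
$0=s_0,s_1,\dots,s_j$, the number of unmatched ones is
$s_j-2\min_is_i$. By Doob's inequality its mean is at most $4\sqrt k$,
whence $\E G\leq17m^{3/4}$. Changing $w$ inside one interval changes each
of $F$ and $G$ by at most $k$. The bounded differences inequality
\cite{McDiarmid} then shows that
\begin{equation*}
|F-\E F|\leq t\quad\text{and}\quad G\leq17m^{3/4}+t
\end{equation*}
outside an event of probability at most $3\exp(-t^2/6m^{3/2})$.

The word $w$ is a Dyck word with probability
$4^{-m}\Cat_m\geq1/6m^2$. On this event its matching $x$ is uniform in
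$\X(P)$ and consists of $z(w)$ together with $G/2$ further arcs, so
$|f(x)-F|\leq G/4$. Thus the uniform measure $\pi$ on $\X(P)$ satisfies
\begin{equation*}
\pi\big(|f-\E F|>5m^{3/4}+2t\big)\leq18m^2\exp(-t^2/6m^{3/2})
\end{equation*}
for all $t>0$. This implies the hypothesis of (F1) with
$s\lesssim m^{3/4}\sqrt{\log 2m}\lesssim m^{4/5}$.
\end{proof}

\subsection{Splitting}
We next cut a matching into independent pieces of at most half the size.
Balanced decompositions of Catalan objects are familiar from the study
of random walks on triangulations; see for instance \cite{EF}. For our
purpose it is essential that the pieces are made of boundedly many
intervals.

Identify $P$ with $\{1,\dots,2m\}$, where $m\geq2$, and let
$x\in\X(P)$. Call an arc $\{a<b\}$ \emph{central} if $a\leq m<b$. A
central arc is \emph{long} if $b-a\geq m$, and \emph{short} otherwise.
The central arcs of $x$ are nested. Let $\alpha=\{a<b\}$ be the innermost
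long one and $\beta=\{a'<b'\}$ the outermost short one. If there is no
long central arc, put $\alpha=\emptyset$, $a=0$, $b=2m+1$. If there is no
short one, put $\beta=\emptyset$, $a'=m+1$, $b'=m$. We call
$(\alpha,\beta)$ the \emph{cut} of $x$. Its \emph{pieces} are the
nonempty sets among $\alpha$, $\beta$ and
\begin{align*}
P_{\mathrm{out}}&=[1,a-1]\cup[b+1,2m], &
P_{\mathrm{left}}&=[a+1,a'-1],\\
P_{\mathrm{in}}&=[a'+1,b'-1], &
P_{\mathrm{right}}&=[b'+1,b-1].
\end{align*}
The pieces partition $P$, and each inherits a linear order.

\begin{lem}
\label{lem:Split}
The cut has the following properties.
\begin{enumerate}
\item Every piece has at most $m$ points.
\item If a cut occurs, then the matchings having that cut are exactly
the unions of noncrossing perfect matchings of its pieces.
\item Let $B_Px$ be obtained from $x$ by rotating the matching of each
piece of its cut. Then $B_P$ is a bijection of $\X(P)$, and
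$\dd_H(R_Px,B_Px)\leq9$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The pieces $P_{\mathrm{out}}$ and $P_{\mathrm{in}}$ have fewer than
$m$ points because $\alpha$ is long and $\beta$ is short. Each of
$P_{\mathrm{left}}$ and $P_{\mathrm{right}}$ lies in one half of $P$.
Finally, $\alpha$ and $\beta$ have at most $2\leq m$ points.

(2) No arc of $x$ crosses $\alpha$ or $\beta$, so $P_{\mathrm{out}}$ and
$P_{\mathrm{in}}$ are unions of arcs. An arc from $P_{\mathrm{left}}$ to
$P_{\mathrm{right}}$ would be central and would lie strictly between
$\alpha$ and $\beta$, contrary to their definition. So every piece is a
union of arcs.

Conversely, choose any noncrossing perfect matching of each piece. Arcs
in different pieces cannot cross, so the union lies in $\X(P)$. Apart
from $\alpha$ and $\beta$, its central arcs either lie in
$P_{\mathrm{out}}$ and surround $\alpha$, or lie in $P_{\mathrm{in}}$ and
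are surrounded by $\beta$. Its cut is therefore $(\alpha,\beta)$.

(3) By (2), $B_P$ permutes the matchings with any given cut. The pieces
are made of at most nine intervals in all. At a point which is not the
right end of one of these intervals, the successor in $P$ and the
successor in its piece coincide. Hence all but at most nine arcs of $x$
have the same image under the two rotations.
\end{proof}

\subsection{Rotation}
We now combine the three preceding results.

\begin{thm}
\label{thm:Rotation}
Let $\pi$ be the uniform measure on $\X(\mu)$. With respect to $\dd_H$,
every probability measure $\nu$ on $\X(\mu)$ satisfies
\begin{equation*}
W_1(\nu,R\nu)\lesssim\sqrt{N\,H(\nu|\pi)}.
\end{equation*}
\end{thm}

\begin{proof}
Choose $J$ with $2^J\geq2n$. To each $x\in\X(\mu)$ we attach partitions
$\mathcal{P}_J,\mathcal{P}_{J-1},\dots,\mathcal{P}_1$ of the $2n$ points
into unions of arcs. Begin with $\mathcal{P}_J=\{P_1,\dots,P_\ell\}$. For
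$j\geq2$, call $P\in\mathcal{P}_j$ \emph{large} if $|P|>2^{j-1}$. Form
$\mathcal{P}_{j-1}$ by replacing each large $P$ with the pieces of the
cut of $x|_P$. By Lemma \ref{lem:Split}(1), the members of
$\mathcal{P}_j$ have at most $2^j$ points.

Let $R_jx$ be obtained from $x$ by rotating the matching of every member
of $\mathcal{P}_j$. Then $R_J=R$. Also $R_1$ is the identity, since the
members of $\mathcal{P}_1$ are single arcs. It is therefore enough to
prove that
\begin{equation}
\label{eqn:Scale}
W_1(R_{j-1}\nu,R_j\nu)\lesssim2^{-j/10}\sqrt{N\,H(\nu|\pi)},
\qquad 2\leq j\leq J,
\end{equation}
and sum over $j$.

Fix $j$, and divide $\X(\mu)$ into \emph{cells} according to the list of
all cuts made in passing from $\mathcal{P}_J$ to $\mathcal{P}_j$. By
Lemma \ref{lem:Split}(2) and induction, each cell is a full product
\begin{equation*}
E=\prod_{P\in\mathcal{P}_j}\X(P).
\end{equation*}
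The restriction of $\dd_H$ to $E$ is the sum metric, and the conditional
measure $\pi_E$ is the product of the uniform measures. Both $R_j$ and
$R_{j-1}$ act on $E$ factor by factor. The former acts by $R_P$ on every
factor. The latter acts by $B_P$ on the large factors and by $R_P$ on the
rest. Thus $R_j=UR_{j-1}$ on $E$, where $U$ acts by $R_PB_P^{-1}$ on the
large factors and trivially on the rest. By Lemma \ref{lem:Split}(3),
$U$ moves each large factor by at most $9$.

A large $P$ has more than two points, so it lies in some $P_i$ with
$\mu_i\geq2$. These $P_i$ contain at most $4\sum_i(\mu_i-1)=4N$ points
altogether. Consequently
\begin{equation*}
\sum_{P\text{ large}}|P|^{4/5}\leq2^{-(j-1)/5}\sum_{P\text{ large}}|P|
\lesssim2^{-j/5}N .
\end{equation*}
Suppose $\nu(E)>0$, and let $\nu_E$ be $\nu$ conditioned on $E$. Apply
Theorem \ref{thm:Product} and Lemma \ref{lem:Weak} to $R_{j-1}\nu_E$,
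which has the same relative entropy as $\nu_E$. The result is
\begin{equation*}
W_1(R_{j-1}\nu_E,R_j\nu_E)\lesssim2^{-j/10}\sqrt{N\,H(\nu_E|\pi_E)}.
\end{equation*}
The chain rule gives $\sum_E\nu(E)H(\nu_E|\pi_E)\leq H(\nu|\pi)$. So
\eqref{eqn:Scale} follows by averaging over cells, using the convexity of
$W_1$ and the concavity of the square root.
\end{proof}

\section{The concentration inequality}

From now on, $\pi$ is the uniform measure on $\NC(\mu)$, and $W_1$ refers
to the transposition metric.

\subsection{Without the midpoint condition}
On the whole of $\NC(\mu)$, the inequality we want is a translation of
Theorem \ref{thm:Rotation}.

\begin{thm}
\label{thm:Lattice}
Every probability measure $\nu$ on $\NC(\mu)$ satisfies
\begin{equation*}
W_1(\nu,\nu^\vee)\lesssim\sqrt{N\,H(\nu|\pi)}.
\end{equation*}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:Rotation} to the image of $\nu^\vee$ under
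$c\mapsto x(c)$. Then use \eqref{eqn:Metrics}, \eqref{eqn:Rotation} and
the identity $H(\nu^\vee|\pi)=H(\nu|\pi)$.
\end{proof}

\subsection{With the midpoint condition}
Applying Theorem \ref{thm:Lattice} directly to a measure on $\Cr(\mu)$
would add a term of order $\log N$ to the entropy. To avoid this loss we
first spread the measure over neighbouring ranks. We use the
decomposition of noncrossing partitions into cubes due to Simion and
Ullman \cite{SU}, which we recall in terms of Dyck words.

In the Dyck word of $x(c)$ on $P_i$, set aside the first and last
letters, and group the others into the $\mu_i-1$ consecutive pairs at
positions $k^+,(k+1)^-$. There are $N$ pairs in all. Call a pair
\emph{flat} if it reads \texttt{()} or \texttt{)(}, and let $D=D(c)$ be
the number of flat pairs. The height of the path before each pair is odd,
hence positive. We may therefore reverse any flat pair and still have a
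Dyck word. This replaces two arcs, and so multiplies $c$ by a
transposition. The classes generated by such reversals partition
$\NC(\mu)$ into \emph{cubes} $Q\cong\{0,1\}^D$, where a $1$ records the
pair \texttt{()}. Distance in $S(n)$ between points of $Q$ is at most
their Hamming distance.

The cycles of $c$ are increasing, so $\dd(e,c)$ is the number of $k$
with $c(k)>k$. This is the number of pairs that begin with an opening
parenthesis. The pairs \texttt{((} and \texttt{))} occur equally often,
so a point $c\in Q$ with $L$ ones satisfies
\begin{equation*}
\dd(e,c)-N/2=L-D/2 .
\end{equation*}
Thus $Q\cap\Cr(\mu)$ is the middle level, or the two middle levels, of
$Q$. It occupies a fraction $\theta$ of $Q$ which depends only on $D$,
and by Stirling's formula
\begin{equation}
\label{eqn:Theta}
(D+1)^{-1/2}\lesssim\theta\lesssim(D+1)^{-1/2}.
\end{equation}
We regard $\theta$ as a function on $\NC(\mu)$.

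\begin{lem}
\label{lem:Theta}
We have $\theta\gtrsim N^{-1/2}$ everywhere, and
$\int\theta^2\,d\pi\lesssim N^{-1}$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eqn:Theta} and $D\leq N$. For the
second, note that under $\pi$ the numbers $D_i$ of flat pairs in the sets
$P_i$ are independent. Fix $i$ with $q=\mu_i-1\geq1$. The pairs which are
not flat form a Dyck word of their own, so the number of words with
$D_i=q-2j$ is $\binom{q}{2j}\Cat_j2^{q-2j}$. For $0<z<1$, the sequence
$4^{-j}\Cat_j$ decreases with $j$ and the sequence $z^{q-2j}$ increases.
Chebyshev's association inequality, with weights $\binom{q}{2j}$, gives
\begin{equation*}
\E z^{D_i}\leq2^{1-q}\sum_j\binom{q}{2j}z^{q-2j}
=\Big(\frac{z+1}{2}\Big)^q+\Big(\frac{z-1}{2}\Big)^q
\leq\Big(\frac{1+z^2}{2}\Big)^{q/2}.
\end{equation*}
The last step is immediate for $q=1$, and for $q\geq2$ it compares an
$\ell^q$ norm with an $\ell^2$ norm. Since
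$(1+z^2)/2\leq e^{-(1-z)/2}$, multiplying over $i$ yields
$\E z^D\leq e^{-N(1-z)/4}$. Hence
\begin{equation*}
\E\frac{1}{D+1}=\int_0^1\E z^D\,dz\leq\frac4N,
\end{equation*}
and \eqref{eqn:Theta} completes the proof.
\end{proof}

Given $c\in\Cr(\mu)$ in a cube $Q$ of dimension $D$, define a random
element $\tilde c\in Q$ as follows. Draw a level $L$ from the binomial
law with parameters $D$ and $1/2$. Then choose $\tilde c$ uniformly among
the points of level $L$ which are comparable with $c$ in the
coordinatewise order. We have
\begin{equation}
\label{eqn:Spread}
\E\,\dd(c,\tilde c)^2\leq\frac{D+1}{4}\leq N .
\end{equation}
If $c$ is uniform on $Q\cap\Cr(\mu)$, then $\tilde c$ is uniform on $Q$,
by symmetry under permutations of the coordinates. So if $c$ has law
$\PP$, then $\tilde c$ has law
\begin{equation*}
\tilde\pi=\phi\,\pi,\qquad\phi=\frac{\theta}{\int\theta\,d\pi}.
\end{equation*}
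Lemma \ref{lem:Theta} shows that
\begin{equation}
\label{eqn:Density}
\phi\gtrsim1\quad\text{and}\quad
\int\phi\,d\tilde\pi=\int\phi^2\,d\pi\lesssim1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $c$ have law $\xi$, and let $\tilde\xi$ be the law of $\tilde c$. By
data processing, $H(\tilde\xi|\tilde\pi)\leq H(\xi|\PP)$. Using
\eqref{eqn:Variational} with reference measure $\tilde\pi$, and then
\eqref{eqn:Density}, we get
\begin{equation*}
H(\tilde\xi|\pi)=H(\tilde\xi|\tilde\pi)+\int\log\phi\,d\tilde\xi
\leq2H(\tilde\xi|\tilde\pi)+\log\int\phi\,d\tilde\pi
\lesssim1+H(\xi|\PP).
\end{equation*}
By \eqref{eqn:Spread} we have $W_1(\xi,\tilde\xi)\leq\sqrt N$, and the
same holds for the duals because duality is an isometry. Theorem
\ref{thm:Lattice} and the triangle inequality now give an absolute
constant $\kappa$ such that
\begin{equation}
\label{eqn:Defective}
W_1(\xi,\xi^\vee)\leq\kappa\sqrt{N(1+H(\xi|\PP))}
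\end{equation}
for every $\xi$.

It remains to remove the additive constant. Let $f$ be $1$-Lipschitz on
$\Cr(\mu)$, and put $g(c)=f(c^\vee)-f(c)$. Since duality permutes
$\Cr(\mu)$, the function $g$ has $\PP$-mean zero. If $t>0$ and the event
$\{g\geq t\}$ is nonempty, apply \eqref{eqn:Defective} to $\PP$
conditioned on this event. The left side is at least $t$ and the entropy
is $-\log\PP(g\geq t)$, so
\begin{equation*}
\PP(g\geq t)\leq\exp\Big(1-\frac{t^2}{\kappa^2N}\Big).
\end{equation*}
The same bound holds for $-g$. As probabilities are at most one, it
follows that $\PP(|g|\geq t)\leq2\exp(-t^2/3\kappa^2N)$. By (F1) and
(F2), every $\xi$ satisfies
\begin{equation*}
\int f\,d\xi^\vee-\int f\,d\xi=\int g\,d\xi\lesssim\sqrt{N\,H(\xi|\PP)}.
\end{equation*}
Maximizing over $f$ proves the first assertion. For the second, take
$\xi$ uniform on $C$. Then $H(\xi|\PP)=-\log\PP(C)$ and
$W_1(\xi,\xi^\vee)\geq\dd(C,C^\vee)$.
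\end{proof}

\begin{remark}
If $C$ is a single crossover, then $\dd(C,C^\vee)=N$ by Lemma
\ref{lem:Conjugate}, while
$\PP(C)\geq\prod_i\Cat_{\mu_i}^{-1}\geq4^{-N}$. So for no $\mu$ can
$\varepsilon$ be replaced by a number larger than $\log4$.
\end{remark}

\subsection{Without duality}
We now show that Lipschitz functions themselves need not be concentrated
at the scale appearing in Theorem \ref{thm:Main}. For a uniformly random
plane tree with $n+1$ vertices, let $t_v$ be the number of descendants of
the vertex $v$, including $v$. Such a tree is a conditioned Galton-Watson
tree with critical geometric offspring. Theorem 1.4 of \cite{FJW} states
that $\sum_vt_v^{\sqrt{-1}}$, centred and divided by $\sqrt{n\log n}$,
converges with all moments to a nondegenerate symmetric complex Gaussian.
Taking real parts, we have for large $n$
\begin{equation}
\label{eqn:FJW}
\Var\Big(\sum_v\cos(\log t_v)\Big)\gtrsim n\log n .
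\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Failure}]
Let $\mu=(n)$, number the points of $P_1$ from $1$ to $2n$, and define
\begin{equation*}
f(c)=\frac14\sum_{\{a<b\}\in x(c)}\cos\Big(\log\frac{b-a+1}{2}\Big),
\qquad c\in\NC(\mu).
\end{equation*}
This function is $1$-Lipschitz by \eqref{eqn:Metrics}. Under the contour
bijection between Dyck words and plane trees, the arcs correspond to the
vertices $v$ other than the root, and $(b-a+1)/2=t_v$. The root
contributes a constant to the sum in \eqref{eqn:FJW}, so
$\Var_\pi f\gtrsim n\log n$. Put $\bar f=\int f\,d\PP$. By
\eqref{eqn:Density} and \eqref{eqn:Spread},
\begin{equation*}
\Var_\pi f\leq\int(f-\bar f)^2\,d\pi\lesssim\int(f-\bar f)^2\,d\tilde\pi
\leq2\Var_{\PP}f+2N .
\end{equation*}
Since $N=n-1$, we conclude that $\Var_\PP f\gtrsim n\log n$ for large $n$.
\end{proof}

\section{The Brunn-Minkowski inequality}

Let $a,b\in S(n)$, and write $a^{-1}b=up_\mu u^{-1}$ for a suitable
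composition $\mu$ and permutation $u$. The map $c\mapsto aucu^{-1}$ is an
isometry from $\Cr(\mu)$ onto $M(a,b)$, and it carries duality to the map
\begin{equation*}
x\mapsto ax^{-1}b .
\end{equation*}
Theorem \ref{thm:Main} therefore applies to every midpoint set. We also
need the symmetry between endpoints and dual pairs of midpoints found in
\cite[Section 3]{NNS}, which we restate without coordinates.

\begin{lem}
\label{lem:Exchange}
Let $x\in M(a,b)$ and $y=ax^{-1}b$. Then
\begin{equation*}
|M(x,y)|=|M(a,b)|,\qquad a\in M(x,y),\qquad b=xa^{-1}y .
\end{equation*}
\end{lem}

\begin{proof}
Write $x=aucu^{-1}$ and $y=auc^\vee u^{-1}$. By Lemma
\ref{lem:Conjugate}, $x^{-1}y=uc^{-1}c^\vee u^{-1}$ is conjugate to
$p_\mu$. This proves the first claim, and shows that $\dd(x,y)=N$. Since
$\dd(x,a)=\dd(e,c)$ and $\dd(a,y)=N-\dd(e,c)$, the second claim follows.
The third is a rearrangement of the definition of $y$.
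\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Let $a\sim\nu_0$ and $b\sim\nu_1$ be independent. Given $a$ and $b$,
choose $x$ uniformly in $M(a,b)$ and put $y=ax^{-1}b$. Both $x$ and $y$
have law $\nu_{1/2}$. Writing $\Ent$ also for the entropy of the law of a
random variable, we have
\begin{equation*}
\Ent(a,b,x)=\Ent(\nu_0)+\Ent(\nu_1)+\E\log|M(a,b)| .
\end{equation*}
Let $\xi_{xy}$ and $\xi'_{xy}$ be the conditional laws of $a$ and of $b$
given $(x,y)$. By Lemma \ref{lem:Exchange}, $\xi_{xy}$ is supported on
$M(x,y)$, and $\xi'_{xy}$ is its image under the duality of $M(x,y)$. Let
$\PP_{xy}$ be the uniform measure on $M(x,y)$. The triples $(a,b,x)$ and
$(x,y,a)$ determine each other, so
\begin{equation*}
\Ent(a,b,x)=\Ent(x,y)+\E\log|M(x,y)|-\E H(\xi_{xy}|\PP_{xy}).
\end{equation*}
The two expected logarithms are equal, again by Lemma
\ref{lem:Exchange}. Thus
\begin{equation}
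\label{eqn:Balance}
2\Ent(\nu_{1/2})\geq\Ent(x,y)
=\Ent(\nu_0)+\Ent(\nu_1)+\E H(\xi_{xy}|\PP_{xy}).
\end{equation}
Since $\dd(x,y)\leq n-1$, Theorem \ref{thm:Main} gives
\begin{equation*}
H(\xi_{xy}|\PP_{xy})\geq\frac{\varepsilon}{n-1}W_1(\xi_{xy},\xi'_{xy})^2,
\end{equation*}
both sides being zero when $x=y$. The averages of $\xi_{xy}$ and
$\xi'_{xy}$ are $\nu_0$ and $\nu_1$. By Jensen's inequality and the
convexity of $W_1$,
\begin{equation*}
\E H(\xi_{xy}|\PP_{xy})\geq\frac{\varepsilon}{n-1}W_1(\nu_0,\nu_1)^2 .
\end{equation*}
Substituting in \eqref{eqn:Balance} yields \eqref{eqn:EntropicBM} with
$K=4\varepsilon/(n-1)$. When $\nu_0$ and $\nu_1$ are uniform on $A$ and
$B$, we have $\Ent(\nu_{1/2})\leq\log|M|$ and
$W_1(\nu_0,\nu_1)\geq\dd(A,B)$, which gives \eqref{eqn:BM}.
\end{proof}

\begin{remark}
The order of $K$ cannot be improved. For $A=\{e\}$ and $B=\{p_{(n)}\}$ we
have $\dd(A,B)=n-1$ and $|M|\leq4^{n-1}$, so \eqref{eqn:BM} forces
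$K\leq\frac{8\log4}{n-1}$.
\end{remark}

\end{document}
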